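\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\operatorname{PP}}

\begin{document}
\title[The Structure Of Almost All Finite Integral Residuated Chains]{Plane Partitions And The Structure Of\\ Almost All Finite Integral Residuated Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of almost all finite integral residuated chains. In all but an exponentially small proportion of them, any three elements other than $1$ multiply to $0$, and the multiplication table is an arbitrary plane partition in a box. The same holds for finite MTL-chains, with symmetric plane partitions. In both cases we find the exact exponential rate of the exceptions.

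As a consequence, we solve asymptotically the problem of counting finite MTL-chains, or equivalently discrete t-norms: their number is given by an explicit sum of products, up to an exponentially small relative error. It also follows that almost all finite integral chains are simple and admit no decomposition as a 1-sum or as a blockwise gluing.
\end{abstract}
\maketitle

\section{Introduction}
Residuated lattices are the algebraic models of substructural logics \cite{GJKO}. Among them, a central place belongs to integral chains, the totally ordered algebras whose unit is the largest element. The commutative ones provide the semantics of the monoidal t-norm based logic MTL \cite{EG} and of its extensions. Although they are easy to define, no satisfactory description of these algebras is known, even when they are finite.

The most successful approach has been to cut a chain into components. Divisible chains are 1-sums of well understood pieces \cite{AM,Dv}. Beyond divisibility, Galatos and Ugolini introduced gluings \cite{GaU}, and Giustarini and Ugolini introduced blockwise gluings, with which they refuted the amalgamation property for MTL-algebras and many related varieties \cite{GiU}. The stated goal of the latter work is to understand the structure of integral chains, and it leaves the general problem open. Indeed, such constructions do not describe the archimedean components themselves, and they cover only special ways of multiplying one component by another. For finite commutative chains there are also a geometric representation \cite{Ho} and a method of generating them one element at a time \cite{PV}, but these do not tell what the resulting chains usually look like.

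A concrete test for any structure theory is whether it can count. The products of finite MTL-chains are known as \emph{discrete t-norms}, and finding their number is a longstanding problem. Small cases have been enumerated by computer \cite{DM,BV}. Several families of non-associative connectives on finite chains have been counted by means of plane partitions \cite{MMR}, associativity being the obstacle to doing the same for t-norms. To our knowledge, not even the constant in the leading exponential term was known.

In this work we solve both problems for almost all finite chains. Call an integral chain \emph{$3$-nilpotent} if $xyz=0$ for all $x,y,z<1$. Such chains have a complete description: their tables are exactly the plane partitions in suitable boxes (Proposition \ref{prop:nil}). Our main result, Theorem \ref{thm:main}, is that the proportion of $n$-element MTL-chains that are not $3$-nilpotent is
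\[
e^{-2cn+O(\log n)},\qquad c=0.1070\ldots,
\]
where $c$ is an explicit constant. For all integral chains, the proportion is $e^{-4cn+O(\log n)}$. It follows that the number of $n$-element MTL-chains is
\[
\bigl(1+O(e^{-2cn}n^{O(1)})\bigr)\sum_{a+b=n-2}\ \prod_{1\le i\le j\le a}\frac{b+i+j-1}{i+j-1},
\]
and we evaluate this sum asymptotically. It also follows that almost every finite chain consists of a single archimedean component, so that decompositions into stacked components apply to an exponentially small share of the chains.

The statement is modelled on the assertion of Kleitman, Rothschild and Spencer that almost all finite semigroups are $3$-nilpotent \cite{KRS}, whose published proof is regarded as incomplete (see \cite{DiM}). We do not use that assertion. It would not apply in any case, since totally ordered semigroups are a vanishing fraction of all semigroups. Our proof has three stages: a rough count, a stability argument, and a sharp count of the structures close to the extremal ones. This scheme goes back to the enumeration of posets by Kleitman and Rothschild \cite{KR}. The use of a small set of multipliers in the first stage is in the spirit of Sims' enumeration of $p$-groups \cite{Sims}, and viewing a product through its level sets is as in \cite{PV}.

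\section{Preliminaries}
In this section we first reduce finite integral chains to ordered semigroups. We then recall the facts about plane partitions that we need. All logarithms are natural.

\subsection{Residuated chains}
An \emph{integral residuated lattice}, or IRL, is an algebra $(A,\vee,\wedge,\cdot,\backslash,/,1)$ such that $(A,\vee,\wedge)$ is a lattice with top $1$, $(A,\cdot,1)$ is a monoid, and
\[
xy\le z\iff y\le x\backslash z\iff x\le z/y .
\]
A finite totally ordered monoid, with order preserving product and with the unit on top, is the reduct of exactly one IRL. We write $0$ for its least element. The commutative algebras of this kind are the finite \emph{MTL-chains}.

It is convenient to remove the unit. By a \emph{negative chain} we mean a finite nonempty totally ordered semigroup $S$ whose product is order preserving and satisfies $xy\le x\wedge y$. We denote its largest element by $\top$. Let $\NN_2(m)$ be the set of negative chains on a fixed ordered set with $m$ elements, and let $\NN_1(m)$ be the set of the commutative ones. Finite chains have no nontrivial automorphisms. Hence the members of $\NN_2(m)$ and $\NN_1(m)$ correspond bijectively to the isomorphism types of IRL-chains and of MTL-chains, respectively, with $n=m+1$ elements.

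We treat both cases at once. Throughout, $\sigma\in\{1,2\}$ is fixed, $N(m)=|\NN_\sigma(m)|$, and asymptotic notation refers to $m\to\infty$.

A \emph{product} of $S$ is an element of the form $xy$ with $x,y\in S$. The \emph{row} of $x$ is the map $y\mapsto xy$, and its \emph{column} is the map $y\mapsto yx$. The \emph{level} of $d$ is the upset $\{(x,y):xy\ge d\}$ of $S\times S$. We call $S$ \emph{$3$-nilpotent} if $xyz=0$ for all $x,y,z\in S$. The \emph{mirror} of a statement is obtained by reversing the multiplication.

\subsection{Plane partitions}
A \emph{plane partition} in an $a\times a'\times b$ box is an order preserving map from the product of two chains, of sizes $a$ and $a'$, to $\{0,\dots,b\}$. Equivalently, it is a nested sequence of $b$ upsets of that product. Thus, for $X,Y,R\subseteq S$, the levels of the elements of $R$, restricted to $X\times Y$, form a plane partition in a $|X|\times|Y|\times|R|$ box. We call it the \emph{table of $X\times Y$ at $R$}. It is symmetric if $X=Y$ and $S$ is commutative.

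By MacMahon's formula, the number of plane partitions in an $a\times a'\times b$ box is
\begin{equation}\label{eq:mac}
\PP(a,a',b)=\frac{H(a)H(a')H(b)H(a+a'+b)}{H(a+a')H(a+b)H(a'+b)},\qquad H(t)=\prod_{i=0}^{t-1}i!\,.
\end{equation}
Let $M_2(a,b)=\PP(a,a,b)$, and let $M_1(a,b)$ be the number of symmetric plane partitions in the same box. By the theorems of MacMahon and Andrews \cite{An} (see also \cite{St}),
\begin{equation}\label{eq:prod}
M_2(a,b)=\prod_{1\le i,j\le a}\frac{b+i+j-1}{i+j-1},\qquad
M_1(a,b)=\prod_{1\le i\le j\le a}\frac{b+i+j-1}{i+j-1}.
\end{equation}
We will also use the classical expansion \cite[\S5.17]{DLMF}
\begin{equation}\label{eq:barnes}
\log H(t)=\tfrac12t^2\log t-\tfrac34t^2+\tfrac12t\log 2\pi-\tfrac1{12}\log t+\zeta'(-1)+o(1).
\end{equation}

Finally, we record some elementary bounds. Put $\beta(p)=\binom{m+p}{p}$ and $h(\theta)=\theta\log(e(1+\theta)/\theta)$. The function $h$ is increasing, it tends to $0$ with $\theta$, and
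\[
\beta(p)\le e^{h(\theta)m}\quad\text{for }p\le\theta m .
\]
There are at most $\beta(p)$ order preserving maps from a chain of size $p$ to a chain of size at most $m+1$. In particular, a row, a column or a level of $S$ can be chosen in at most $4^m$ ways. A monotone map on a chain of size at most $m$ that takes at most $p$ values is given by $p$ values and $p$ breakpoints, so it can be chosen in at most $\beta(p)^2$ ways. For given $X,Y\subseteq S$, the same bound applies to the upsets of $X\times Y$ with at most $p$ distinct rows, and to those with at most $p$ distinct columns.

\section{$3$-nilpotent chains}
We begin with the chains that will turn out to be typical. For $m\ge1$ let
\[
Y(m)=Y_\sigma(m)=\sum_{a+b=m-1}M_\sigma(a,b),
\]
where $a,b$ range over nonnegative integers.

\begin{proposition}\label{prop:nil}
Let $m\ge2$, and label the elements of the chain by $0,\dots,m-1$. The $3$-nilpotent members of $\NN_\sigma(m)$ are obtained, each exactly once, as follows. Write $m-1=a+b$ with $a\ge1$. Multiply the $a$ largest elements according to a plane partition in an $a\times a\times b$ box, symmetric if $\sigma=1$, whose largest entry is $b$. Let all other pairs multiply to $0$.

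In particular, there are $Y(m)-Y(m-1)$ such chains.
\end{proposition}
\begin{proof}
The operations described are order preserving and satisfy $xy\le x\wedge y$. They are associative because all triple products vanish. Conversely, let $S$ be $3$-nilpotent and let $b$ be the label of $\top^2$. Then $b<m-1$, all products are at most $b$, and every element below or equal to $b$ annihilates $S$ on both sides. So $S$ has the stated form.

For a given $b$ there are $M_\sigma(a,b)-M_\sigma(a,b-1)$ choices, where $M_\sigma(a,-1)=0$. Summing over $a\ge 1$ gives $(Y(m)-1)-(Y(m-1)-1)$.
\end{proof}

We now estimate $Y(m)$. Let $q(t)=\frac12t^2\log t$, with $q(0)=0$, and
\[
\Phi(x,y,z)=q(x+y+z)-q(x+y)-q(x+z)-q(y+z)+q(x)+q(y)+q(z).
\]
This function is continuous and homogeneous of degree $2$. By \eqref{eq:mac} and \eqref{eq:barnes},
\begin{equation}\label{eq:phi}
\log\PP(a,a',b)=\Phi(a,a',b)+O(\log m)\qquad(a,a',b\le m).
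\end{equation}
In particular $\Phi$ is nonnegative and nondecreasing in each variable. For $0\le\xi\le1$ let $F(\xi)=\frac12\Phi(\xi,\xi,1-\xi)$. Then
\begin{align*}
F(\xi)&=\tfrac14\bigl((1+\xi)^2\log(1+\xi)+(1-\xi)^2\log(1-\xi)-2\xi^2\log4\xi\bigr),\\
F'(\xi)&=\tfrac12\bigl((1+\xi)\log(1+\xi)-(1-\xi)\log(1-\xi)-2\xi\log4\xi\bigr),\\
F''(\xi)&=\tfrac12\log\frac{1-\xi^2}{16\xi^2}.
\end{align*}
So $F'$ increases from $F'(0)=0$ until $\xi=1/\sqrt{17}$, and then decreases to $F'(1)=-\log2$. Hence $F$ has a unique maximum, at the root $\alpha=0.6298\ldots$ of
\[
(1+\alpha)^{1+\alpha}=(1-\alpha)^{1-\alpha}(4\alpha)^{2\alpha}.
\]
We set
\[
c=F(\alpha)=\tfrac14\bigl((1+\alpha)\log(1+\alpha)+(1-\alpha)\log(1-\alpha)\bigr)=0.1070\ldots,
\]
and $\lambda=-F''(\alpha)>0$, $\gamma=\sigma c$. By \eqref{eq:prod} we have $M_1(a,b)^2=M_2(a,b)R(a,b)$, where
\[
R(a,b)=\prod_{i=1}^a\frac{b+2i-1}{2i-1},\qquad 1\le R(a,b)\le\binom{a+b}{a}.
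\]
Therefore, for $a,b\le m$,
\begin{equation}\label{eq:rough}
\log M_\sigma(a,b)=\tfrac\sigma2\Phi(a,a,b)+O(m)\le\gamma(a+b)^2+O(m).
\end{equation}

\begin{proposition}\label{prop:Y}
Let $s=m-1$ and $\kappa=e^{\zeta'(-1)/2}\bigl(\alpha(1-\alpha^2)/2\bigr)^{-1/24}$. Then
\[
Y_1(m)\sim\kappa\,s^{-1/24}\,2^{\alpha s/2}\,e^{cs^2}\,\Theta_1(\alpha s),\qquad
Y_2(m)\sim\kappa^2s^{-1/12}\,e^{2cs^2}\,\Theta_2(\alpha s),
\]
where $\Theta_1,\Theta_2$ are the positive continuous periodic functions
\[
\Theta_1(x)=2^{-1/4}\sum_{u\in\mathbb Z-x}2^{u/2}e^{-\lambda(u^2+u)/2},\qquad
\Theta_2(x)=\sum_{u\in\mathbb Z-x}e^{-\lambda u^2}.
\]
\end{proposition}
\begin{proof}
Write $a=\xi s$ and $b=s-a$. By \eqref{eq:rough}, the terms of $Y(m)$ with $\xi$ outside a fixed neighbourhood of $\alpha$ contribute a proportion $e^{-\Omega(s^2)}$. Inside a small neighbourhood, \eqref{eq:mac} and \eqref{eq:barnes} give, uniformly,
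\[
\log M_2(a,b)=2s^2F(\xi)-\tfrac1{12}\log\bigl(s\xi(1-\xi^2)/2\bigr)+\zeta'(-1)+o(1).
\]
Moreover $R(a,b)=\sqrt\pi\,\Gamma(a+\frac{b+1}2)/\bigl(\Gamma(\frac{b+1}2)\Gamma(a+\frac12)\bigr)$, so Stirling's formula gives
\[
\log R(a,b)=sF'(\xi)+a\log2-\tfrac12\log2+o(1).
\]
Put $u=a-\alpha s$. For bounded $u$ we have $s^2F(\xi)=cs^2-\lambda u^2/2+o(1)$ and $sF'(\xi)=-\lambda u+o(1)$. Throughout the neighbourhood we have $s^2F(\xi)\le cs^2-\lambda u^2/4$ and $sF'(\xi)=O(|u|)$. So the tails in $u$ are uniformly summable, and summing over $a$ gives the two formulas.
\end{proof}

In particular $\log Y(m)=\gamma m^2+dm+O(\log m)$ for some constant $d$. Note that $m^2-(m-i)^2\ge2m-1+(i-1)m$ for $1\le i<m$. Hence there is a constant $C$ such that, for all large $m$ and all $1\le i<m$,
\begin{equation}\label{eq:drop}
Y(m-i)\le m^Ce^{-2\gamma m}e^{-3\gamma(i-1)m/4}\,Y(m),\qquad Y(m-1)\ge m^{-C}e^{-2\gamma m}\,Y(m).
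\end{equation}

We close the section with an inequality, which says that splitting a table into two independent blocks is wasteful.

\begin{lemma}\label{lem:split}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $x_0,x_1,z_0,z_1\ge0$ have sum $1$, if $x_i+z_i\ge\varepsilon$ for $i=0,1$, and if $y=x_0+x_1$, then
\[
\Phi(x_0,y,z_0)+\Phi(x_1,y,z_1)\le2c-\eta .
\]
\end{lemma}
\begin{proof}
By compactness it suffices to show that the sum is less than $2c$. The function $\Phi$ vanishes when one of its arguments does, and for positive arguments
\[
\frac{\partial^2}{\partial y^2}\Phi(x,y,z)=\log\frac{y(x+y+z)}{(x+y)(y+z)}<0,\qquad
\frac{d^2}{dx^2}\Phi(x,y,1-x)=\log\frac{x(1-x)}{(x+y)(1-x+y)}<0 .
\]
Let $p_i=x_i+z_i\in(0,1)$. Homogeneity and the first inequality give
\[
\Phi(x_i,y,z_i)=p_i^2\,\Phi(x_i/p_i,\,y/p_i,\,z_i/p_i)\le p_i\,\Phi(x_i/p_i,\,y,\,z_i/p_i),
\]
strictly unless the left side is $0$. By the second inequality, the right sides add up to at most $\Phi(y,y,1-y)\le2c$. So the sum is either $0$ or strictly less than $2c$.
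\end{proof}

\section{Skeletons and cores}
In this section we show that every negative chain is determined by one plane partition and a small amount of further information. The idea is that no element is expensive to describe both as a factor and as a value. If it is the value of many pairs, then its row and column can be computed from those of larger elements. Otherwise, we can afford to list the pairs of which it is the value.

Let $S\in\NN_\sigma(m)$. A pair $(x,y)$ is \emph{proper} if $xy<x$ and $xy<y$. An element $d$ is \emph{popular} if the proper pairs with product $d$ have more than $\sqrt m$ different first coordinates and more than $\sqrt m$ different second coordinates. We write $D$ for the set of popular elements, and $G=S-D$.

The sets of coordinates just mentioned are at most $2m$ sets, each of size more than $\sqrt m$. Choosing $\lceil\sqrt m\log2m\rceil+1$ elements at random, we meet all of them with positive probability. So there is a set $T$ of at most that size such that every $d\in D$ can be written as
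\begin{equation}\label{eq:fact}
d=t_dw_d=w'_dt'_d,\qquad t_d,t'_d\in T,\quad w_d,w'_d>d .
\end{equation}
Fix such choices for each $S$.

\begin{definition}
The \emph{skeleton} of $S$ consists of:
\begin{enumerate}
\item the sets $D$ and $T$, and the factorizations \eqref{eq:fact};
\item the rows and the columns of the elements of $T$;
\item the set of pairs $(x,y)$ with $xy\notin D$, together with their products.
\end{enumerate}
The \emph{core} of $S$ is the table of $G\times G$ at $D$.
\end{definition}

\begin{lemma}\label{lem:skcount}
The members of $\NN_\sigma(m)$ have at most $\exp(O(m^{3/2}\log m))$ different skeletons.
\end{lemma}
\begin{proof}
There are $m^{O(m)}$ choices for (1), and at most $4^{2m|T|}$ for (2). For (3), observe that for each $y$ the sets $\{x:xy=y\}$ and $\{x:yx=y\}$ are upsets. So the pairs that are not proper, with their products, are specified by $2m$ numbers between $0$ and $m$. If $d\notin D$, then one of the two coordinates of the proper pairs with product $d$ takes at most $\sqrt m$ values. For each of these values, the other coordinate ranges over an interval. So those pairs are specified by $O(\sqrt m)$ numbers.
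\end{proof}

\begin{lemma}\label{lem:sk}
Suppose that the skeleton of $S$ is given.
\begin{enumerate}
\item Each row is determined by its restriction to $G$.
\item For each $u\in S$ there is $u^\circ\in G$, depending only on $u$ and the skeleton, such that $u^\circ\ge u$ and the row of $u^\circ$ determines the row of $u$.
\item The products of the pairs in $G\times G$ determine $S$. In particular, the core determines $S$.
\end{enumerate}
The mirrors of (1) and (2) hold as well.
\end{lemma}
\begin{proof}
For $d\in D$ we have $xd=(xw'_d)t'_d$ and $dy=t_d(w_dy)$. Since $w_d,w'_d>d$, claims (1) and (2) follow by downward induction on $d$, taking $u^\circ=u$ for $u\in G$ and $d^\circ=(w_d)^\circ$. They imply the first part of (3). Finally, let $x,y\in G$. Either the skeleton lists $xy$, or $xy$ is the largest $d\in D$ whose level contains $(x,y)$.
\end{proof}

Since $|G|+|D|=m$, these lemmas and \eqref{eq:rough} give an upper bound for $N(m)$. Propositions \ref{prop:nil} and \ref{prop:Y} give a matching lower bound.

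\begin{corollary}
$\log N(m)=\gamma m^2+O(m^{3/2}\log m)$.
\end{corollary}

\section{The structure of almost all chains}
We now sharpen the previous count. First we discard families whose growth rate is smaller than $\gamma$. The remaining chains are of two kinds, which we count with enough precision to compare them with the $3$-nilpotent ones.

\subsection{Tame chains}
Call a family of subsets $\mathcal X(m)\subseteq\NN_\sigma(m)$ \emph{negligible} if $|\mathcal X(m)|\le e^{(\gamma-\eta)m^2}$ for some $\eta>0$ and all large $m$. Finite unions of negligible families are negligible. Our main tool is the observation that a family is negligible if a linear number of rows or levels of the core can be recovered cheaply.

\begin{lemma}\label{lem:remove}
Let $0<\theta<1$ and $l=\lfloor\theta m\rfloor$. Suppose that each member of a family is determined by its skeleton, by a plane partition in an $a\times a\times b$ box with $a+b=m-l$ (symmetric if $\sigma=1$), and by one of at most $e^{\gamma lm/2+o(m^2)}$ further choices. Then the family is negligible.
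\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:skcount} and \eqref{eq:rough}, noting that $\gamma(m-l)^2\le\gamma m^2-\gamma lm$.
\end{proof}

For $s\in S$ define maps $\mu_s,\nu_s\colon G\to D\cup\{\infty\}$ by
\[
\mu_s(y)=\min\{d\in D:dy\ge s\},\qquad\nu_s(x)=\min\{d\in D:xd\ge s\},
\]
where $\min\emptyset=\infty$.

\begin{definition}
A negative chain $S$ is \emph{$\theta$-tame} if:
\begin{enumerate}
\item at most $\theta m$ elements of $G$ are products of proper pairs;
\item each of the maps $\mu_s,\nu_s$ takes at most $\theta m$ values in $D$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:tame}
For every $\theta>0$, the chains that are not $\theta$-tame form a negligible family.
\end{proposition}
\begin{proof}
Decreasing $\theta$ enlarges the family, so we may assume that $4h(\theta)<\gamma/2$. Let $l=\lfloor\theta m\rfloor$.

Suppose that (1) fails, and choose a set $E\subseteq G$ of $l$ products of proper pairs. Record the skeleton, the set $E$, and the table of $(G-E)\times(G-E)$ at $D$. These determine the products of all pairs in $(G-E)\times(G-E)$. For each $x\in E$ record also a proper pair $(u,v)$ with $x=uv$, the restrictions to $E$ of the rows of $u^\circ$ and $v^\circ$, and the restrictions to $E$ of the two columns given by the mirror of Lemma \ref{lem:sk}(2). The set $E$ and this last information can be chosen in at most $m^{O(m)}\beta(l)^{4l}$ ways.

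We claim that the row of each $x\in E$ is determined, and argue by downward induction on $x$. Let $(u,v)$ be the recorded pair, so that $u^\circ\ge u>x$. If $u^\circ\in E$, its row is known by induction. Otherwise its row is known on $G-E$ and on $E$, hence everywhere by Lemma \ref{lem:sk}(1). So the row of $u$ is known, and likewise that of $v$. Since $xy=u(vy)$, the claim follows. By the mirror argument the columns of the elements of $E$ are determined. Thus all products on $G\times G$ are known, and Lemmas \ref{lem:sk}(3) and \ref{lem:remove} apply.

Suppose now that (2) fails, say for $\nu_s$; the case of $\mu_s$ is the mirror one. Choose a set $E\subseteq D$ of $l$ values of $\nu_s$, and for $d\in E$ choose $z_d\in G$ with $\nu_s(z_d)=d$. Record the skeleton and the table of $G\times G$ at $D-E$. Record also the set $E$, the elements $z_d$, the whole level of $s$, and, for all $d,d'\in E$, the least $x\in G$ with $z_dx\ge d'$, or $\infty$ if there is none. This further information can be chosen in at most $m^{O(m)}\beta(l)^l$ ways.

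The products $z_dx$, for $d\in E$ and $x\in G$, are then known: they are either listed in the skeleton, or they lie in $D$ and can be compared with every element of $D$. Now let $x,y\in G$ with $xy\in D$, and let $d\in E$. By the choice of $z_d$ and associativity,
\[
xy\ge d\iff z_d(xy)\ge s\iff(z_dx)y\ge s .
\]
The last condition can be read from the level of $s$. So $xy$ can be compared with every element of $D$, and it is determined. Again Lemmas \ref{lem:sk}(3) and \ref{lem:remove} apply.
\end{proof}

In a tame chain, conditions involving three factors are cheap to describe.

\begin{lemma}\label{lem:cheap}
Let $S$ be $\theta$-tame, let $z,s\in S$, and let $X\subseteq G$ and $Q\subseteq S$ satisfy $zX\subseteq D\cup Q$. Then the upset $\{(x,y)\in X\times G:zxy\ge s\}$ has at most $\theta m+|Q|+1$ distinct columns. The mirror statement also holds.
\end{lemma}
\begin{proof}
The column at $y$ is $\{x\in X:zx\ge p(y)\}$, where $p(y)=\min\{p\in D\cup Q:py\ge s\}$. Either $p(y)\in Q\cup\{\infty\}$, or $p(y)=\mu_s(y)\in D$.
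\end{proof}

\subsection{Idempotents and twins}
We next consider the largest idempotent $\omega=\top^m$ of $S$, and the sets
\[
J=\omega S=\{y:\omega y=y\},\qquad J'=S\omega=\{x:x\omega=x\}.
\]
If $xy=y$, then $\top y=y$ and so $y\in J$. Similarly, $xy=x$ implies $x\in J'$. We show that $\omega$ typically fixes either very few elements or nearly all of them.

\begin{proposition}\label{prop:idem}
Let $0<\varepsilon<c/4$. Outside a negligible family, either $|J|,|J'|\le\varepsilon m$ or $|J|,|J'|\ge(1-\varepsilon)m$.
\end{proposition}
\begin{proof}
Consider first the chains with $\varepsilon m<|J|<(1-\varepsilon)m$. Take $\eta$ from Lemma \ref{lem:split}, and choose $\theta$ with $2h(3\theta)<\eta/4$. By Proposition \ref{prop:tame} we may assume that $S$ is $\theta$-tame. Put
\[
G_1=G\cap J,\quad G_0=G-J,\quad D_1=D\cap J,\quad D_0=D-J,
\]
and let $a_i=|G_i|$, $b_i=|D_i|$, $a=a_0+a_1$.

If $x\in G_0$, then $\omega x<x$, so either $\omega x=\omega$ or $(\omega,x)$ is proper. Hence $\omega G_0\subseteq D\cup Q$ for a set $Q$ with $|Q|\le\theta m+1$. For $d\in D_1$ we have $xy\ge d$ if and only if $\omega xy\ge d$. By Lemma \ref{lem:cheap}, the level of $d$ restricted to $G_0\times G$ has at most $2\theta m+2$ distinct columns. Given the skeleton and $J$, the table of $G_0\times G$ at $D_1$ can therefore be chosen in at most $e^{2h(3\theta)m^2}$ ways, for large $m$.

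Record the skeleton, the set $J$, this table, and the tables of $G_i\times G$ at $D_i$ for $i=0,1$. Let $x,y\in G$ with $xy\in D$. If $x\in G_1$, then $xy\in D_1$, and it is read from the table of $G_1\times G$. If $x\in G_0$, then $xy$ can be compared with every element of $D$. So $S$ is determined.

When $\sigma=1$, it suffices to record the symmetric tables of $G_i\times G_i$ at $D_i$ in place of those of $G_i\times G$. Indeed, for $x\in G_0$ and $y\in G_1$ the product $xy=yx$ lies in $J$, so it is read from the skeleton or from the table of $G_0\times G$ at $D_1$.

By \eqref{eq:phi}, \eqref{eq:rough} and the monotonicity of $\Phi$, in both cases the logarithm of the number of chains with given $a_i,b_i$ is at most
\[
\tfrac\sigma2\bigl(\Phi(a_0,a,b_0)+\Phi(a_1,a,b_1)\bigr)+\tfrac\eta4m^2+o(m^2)\le\bigl(\gamma-\tfrac\eta4+o(1)\bigr)m^2 .
\]
So this family is negligible, and so is its mirror.

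Up to mirroring, it remains to consider the chains with $|J|\ge(1-\varepsilon)m$ and $|J'|\le\varepsilon m$. For $y\in J$ we have $xy=(x\omega)y$. So $S$ is determined by $J$, the map $x\mapsto x\omega$, the rows of the elements of $J'$, and the columns of the elements of $S-J$. There are at most $4^{2\varepsilon m^2+O(m)}$ choices, and $2\varepsilon\log4<c$.
\end{proof}

We now introduce a measure of how far a chain is from being $3$-nilpotent. Call $x,y\in S$ \emph{twins} if they have the same row and the same column. This is an equivalence relation whose classes are intervals.

\begin{definition}
The \emph{defect} $k$ of $S$ is the number of twin classes, other than the class of $0$, that contain a product. We write $K$ for the set consisting of the least product in each of these $k$ classes.
\end{definition}

Clearly $k=0$ if and only if $S$ is $3$-nilpotent. Let $d\in K$, and let $d'$ be the largest product below $d$. Since $d$ and $d'$ are not twins, there is $z$ with $zd'<zd$ or $d'z<dz$. Accordingly,
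\begin{equation}\label{eq:K}
\text{the level of $d$ is}\quad\{(x,y):zxy\ge zd\}\quad\text{or}\quad\{(x,y):xyz\ge dz\}.
\end{equation}

From now on we fix $\delta>0$ with $h(2\delta)<c/25$, and we put $\varepsilon=\delta/8$. Since $h(\theta)\ge\theta$, Proposition \ref{prop:idem} applies to this $\varepsilon$.

\begin{proposition}\label{prop:largedefect}
The chains with $|J|,|J'|\le\varepsilon m$ and $k>\delta m$ form a negligible family.
\end{proposition}
\begin{proof}
We may assume that $S$ is $\varepsilon$-tame. Let $Q$ be the set of products outside $D$. Each element of $Q$ is the product of a proper pair or belongs to $J\cup J'$, so $|Q|\le3\varepsilon m$. Hence $K\cap D$ contains a set $E$ of $l=\lfloor\delta m/2\rfloor$ elements.

By \eqref{eq:K} and Lemma \ref{lem:cheap}, the level of each $d\in E$, restricted to $G\times G$, has at most $4\varepsilon m+1\le\delta m$ distinct columns, or at most that many distinct rows. So $E$ and these levels can be chosen in at most $2^m(2e^{2h(\delta)m})^l$ ways. Together with the table of $G\times G$ at $D-E$, they give the core. Since $2h(\delta)<\gamma/2$, Lemma \ref{lem:remove} applies.
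\end{proof}

\subsection{The remaining chains}
Two kinds of chains are left: those of small defect, and those in which $\omega$ is nearly an identity. These families are not negligible, so we cannot afford to record the skeleton. Instead we show that the cost of each exceptional element is much smaller than the factor $e^{2\gamma m}$ which an ordinary element contributes.

\begin{lemma}\label{lem:smalldefect}
At most $m^{O(1)}e^{-2\gamma m}Y(m)$ members of $\NN_\sigma(m)$ have defect $1\le k\le\delta m$.
\end{lemma}
\begin{proof}
Let $L$ be the set of the least elements of the twin classes that contain no product. Let $R$ be the set of nonzero products outside $K$, and let $X$ be the set of elements outside $L$ that are not products. With $a=|L|$, $b=|R|$ and $l=|X|$, we have $m=a+b+k+l+1$.

First record the $k+1$ twin classes that contain products, and the set $X$. For given $k$ and $l$ there are at most $m^{2k+2+l}$ choices. These data determine $K$, $L$, $R$ and the whole twin partition.

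Next record the row, the column and the level of each $d\in K$. Write $d=uv$. The element $dy=u(vy)$ depends only on the twin class of the product $vy$. So the row of $d$ takes at most $k+1$ values, and similarly for its column. Likewise, by \eqref{eq:K}, the level of $d$ has at most $k+1$ distinct rows or at most $k+1$ distinct columns. So there are at most $(2\beta(k+1)^6)^k$ choices in all.

Finally record the table of $L\times L$ at $R$. There are at most $M_\sigma(a,b)\le Y(m-k-l)$ choices.

These data determine $S$. If $x$ or $y$ is a twin of a product, then $xy$ is $0$ or is read from a recorded row or column. Otherwise we may assume that $x,y\in L$, and then $xy$ is a product that can be compared with every nonzero product.

By \eqref{eq:drop}, the number of chains in question is thus at most
\[
m^{C+2}e^{-2\gamma m}Y(m)\sum_{1\le k\le\delta m}\ \sum_{l\ge0}\bigl(2m^2\beta(k+1)^6\bigr)^k\,m^l\,e^{-3\gamma(k+l-1)m/4}.
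\]
The first factor of the summand is $m^{O(1)}$ when $k=1$. For $k\ge2$ and large $m$ it is at most $e^{\gamma km/4}\le e^{\gamma(k-1)m/2}$, since $6h(2\delta)<\gamma/4$. So the double sum is $m^{O(1)}$.
\end{proof}

Let $\rho_m=\max_{1\le j<m}N(j)/Y(j)$.

\begin{lemma}\label{lem:identity}
At most $\rho_m\,m^{O(1)}e^{-2\gamma m}Y(m)$ members of $\NN_\sigma(m)$ satisfy $|J|,|J'|\ge(1-\varepsilon)m$.
\end{lemma}
\begin{proof}
Let $I=J\cap J'=\omega S\omega$, $V=S-I$ and $v=|V|\le2\varepsilon m$. Then $I$ is a subsemigroup, and $\omega$ is both its identity and its largest element. So $I-\{\omega\}$ is a negative chain with $m-v-1$ elements.

Record $V$, the multiplication of $I$, and the elements $\omega x$ and $x\omega$ for $x\in V$. There are at most $m^{3v}N(m-v-1)$ choices. Record the products on $V\times V$, in at most $\beta(v)^v$ ways. For each $x\in V$ record also the intervals $\{y:xy=d\}$ and $\{y:yx=d\}$, for all $d\in V$. Each of these $2v$ families of intervals is given by a nondecreasing sequence of $2v$ breakpoints, so there are at most $\beta(2v)^{2v}$ choices.

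These data determine $S$. If $xy\in V$, then $x\in V$ or $y\in V$, so we know all such pairs and their products. For any other pair, $xy=x'y'$ with $x'=\omega x$ and $y'=y\omega$. If $x',y'\in V$, this product is recorded. If $x'\in I$, it equals $x'(\omega y')$. If $y'\in I$, it equals $(x'\omega)y'$. In the last two cases both factors are known elements of $I$.

For large $m$ we have $m^3\beta(2v)^3\le e^{\gamma m/2}$. By \eqref{eq:drop}, the number of chains is at most
\[
\sum_{v\le2\varepsilon m}e^{\gamma vm/2}\rho_mY(m-v-1)\le\rho_m\,m^Ce^{-2\gamma m}Y(m)\sum_{v\ge0}e^{-\gamma vm/4}.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The proportion of $n$-element MTL-chains that are not $3$-nilpotent is $e^{-2cn+O(\log n)}$. The proportion of $n$-element IRL-chains that are not $3$-nilpotent is $e^{-4cn+O(\log n)}$.
\end{theorem}
\begin{proof}
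Let $m=n-1$, and let $B(m)$ be the number of members of $\NN_\sigma(m)$ that are not $3$-nilpotent. By Propositions \ref{prop:idem} and \ref{prop:largedefect}, each of them belongs to a negligible family or is counted in Lemma \ref{lem:smalldefect} or Lemma \ref{lem:identity}. For large $m$, a negligible family has fewer than $e^{-2\gamma m}Y(m)$ members. Hence
\[
B(m)\le(1+\rho_m)\,m^{O(1)}e^{-2\gamma m}Y(m).
\]
By Proposition \ref{prop:nil}, $N(m)=Y(m)-Y(m-1)+B(m)$. Thus $N(m)/Y(m)\le2+\rho_m/2$ for all large $m$, which shows that the sequence $\rho_m$ is bounded. Consequently $B(m)\le m^{O(1)}e^{-2\gamma m}Y(m)$ and, by \eqref{eq:drop},
\begin{equation}\label{eq:count}
N(m)=\bigl(1+O(m^{O(1)}e^{-2\gamma m})\bigr)Y(m).
\end{equation}

For the lower bound, adjoin an identity on top of a member of $\NN_\sigma(m-1)$. The result is not $3$-nilpotent, and different chains give different results. So $B(m)\ge N(m-1)$, which is at least $m^{-O(1)}e^{-2\gamma m}Y(m)$ by \eqref{eq:count} and \eqref{eq:drop}. Therefore $B(m)/N(m)=e^{-2\gamma m+O(\log m)}$.
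\end{proof}

\section{Enumeration, gluings, and amalgamation}
In this last section we collect some consequences. The first is the asymptotic solution of the counting problem, which combines \eqref{eq:count} with \eqref{eq:prod} and Proposition \ref{prop:Y}.

\begin{corollary}
Let $s=n-2$. The number of MTL-chains with $n$ elements, or equivalently of t-norms on an $n$-element chain, is
\[
\bigl(1+O(n^{O(1)}e^{-2cn})\bigr)\sum_{a+b=s}\ \prod_{1\le i\le j\le a}\frac{b+i+j-1}{i+j-1}
\ \sim\ \kappa\,s^{-1/24}\,2^{\alpha s/2}\,e^{cs^2}\,\Theta_1(\alpha s).
\]
The number of IRL-chains with $n$ elements is
\[
\bigl(1+O(n^{O(1)}e^{-4cn})\bigr)\sum_{a+b=s}\ \prod_{1\le i,j\le a}\frac{b+i+j-1}{i+j-1}
\ \sim\ \kappa^2s^{-1/12}\,e^{2cs^2}\,\Theta_2(\alpha s).
\]
\end{corollary}

The proof of Proposition \ref{prop:Y} also locates the box. Together with Proposition \ref{prop:nil} and Theorem \ref{thm:main}, it gives the following.

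\begin{corollary}
Choose an $n$-element MTL-chain, or IRL-chain, uniformly at random, and let $a$ be the number of elements strictly between $1$ and the square of the coatom. Then $a-\alpha n$ is bounded in probability.
\end{corollary}

We now return to decompositions. In a blockwise gluing \cite{GiU}, and in particular in a 1-sum, the upper component is a subalgebra lying strictly above the elements other than $1$ of the lower component. If both components are nontrivial, the upper one contains an element $x<1$ none of whose powers is $0$. In a $3$-nilpotent chain, on the contrary, every $x<1$ satisfies $x^3=0$, so the chain is simple. Moreover, the chains used for the lower bound in Theorem \ref{thm:main} are 1-sums with the two-element chain on top, and are not simple. Hence:

\begin{corollary}
Among the $n$-element MTL-chains, each of the following classes has proportion $e^{-2cn+O(\log n)}$:
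\begin{enumerate}
\item the chains that are not simple;
\item the blockwise gluings of two nontrivial components;
\item the 1-sums of two nontrivial components.
\end{enumerate}
The same holds among IRL-chains, with $4c$ in place of $2c$.
\end{corollary}

The counterexample to amalgamation in \cite{GiU} is built from chains that are not simple, and so lies in the exceptional class. Its mechanism, the uniqueness of a negation fixpoint, works among $3$-nilpotent chains as well.

\begin{example}
Consider the commutative chains
\[
\alg B:\ 0<b<p<t<1,\qquad\qquad\alg C:\ 0<d<b<p'<t<1 .
\]
In $\alg B$ let $t^2=tp=b$, and in $\alg C$ let $t^2=b$ and $tp'=d$. All other products of elements below $1$ are $0$. Both chains are $3$-nilpotent by Proposition \ref{prop:nil}, and they share the subalgebra $\{0,b,t,1\}$. Moreover $p\backslash0=p$ and $p'\backslash0=p'$.

Suppose that they have an amalgam over this subalgebra in a variety generated by chains. Pass to a subdirectly irreducible quotient in which $t\ne1$. This quotient is a chain, and $\alg B$ and $\alg C$ embed in it because they are simple. If $p\le p'$ there, then $pp'\le p'p'=0$, so $p'\le p\backslash0=p$. By symmetry $p=p'$, and then $b=tp=tp'=d$, a contradiction.

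Thus the variety generated by the $3$-nilpotent MTL-chains, which contains almost all finite MTL-chains, lacks the amalgamation property. So does every larger variety generated by chains.
\end{example}

\begin{remark}
Theorem \ref{thm:main} concerns the two full classes of finite chains. It does not describe the typical member of a much smaller class, such as that of the involutive chains, and we leave this question open.
\end{remark}

\end{document}
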